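# Two length scales in driven cellular automata with frozen defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the directed sandpile automaton with a concentration $c$ of frozen holes. Averaged over samples, an avalanche reaches depth $t$ with probability of order $(1-c)^t\max(t^{-1/2},c^{1/2})$. An individual sample follows the average only for $t\ll c^{-2}$. At depths of order $c^{-2}$ its survival probability, divided by the mean, converges in law to a solution of the stochastic heat equation. At larger depths its inverse correlation length exceeds the annealed one by $c^2/6+o(c^2)$. We also find the fractional moments, a freezing transition controlled by the width of the driven region, and the exact decay length of the mean current in the nonconservative random-bond model.

## 1. Introduction

A slowly driven automaton can settle, without tuning, into a state with avalanches of all sizes [1]. The directed abelian sandpile [2] is a solvable example. Its avalanches reach depth $t$ with probability of order $t^{-1/2}$.

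Tadić and Ramaswamy [3] asked what frozen defects do to this state. Their simulations indicated that conservative defects preserve criticality and nonconservative ones destroy it. In their random-site model (A), a fraction $c$ of the sites are holes. They argued that frozen and annealed holes give the same scaling, with the single depth scale $1/c$ found earlier by simulation [4] and by mean-field theory [5]. Lübeck and Dhar [6] later computed disorder-averaged toppling correlations exactly, and proposed the survival probability $t^{-1/2}(1-c)^t$. All these results concern averages over the defects.

In the present work we determine the behavior of an individual sample. We show that there is a second depth scale, $c^{-2}$, and that the equivalence of frozen and annealed holes ends there. Theorem 1 gives the limiting distribution of the survival probability on this scale. Theorems 2 and 3 give the decay rates beyond it, with exact coefficients as $c\to0$.

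The method is to compare avalanches with a directed polymer among hard obstacles. For polymers in $1+1$ dimensions, typical and mean growth rates are known to differ [7,8]. When the weights are $e^{\beta\omega}$, with a fixed law for $\omega$ and $\beta\to0$, the continuum limit is due to Alberts, Khanin and Quastel [9]. In that setting Lacoin [10] and Nakashima [11] studied the gap between the two rates, and Nakashima showed that it is asymptotic to $\beta^4/6$.

Those asymptotic results do not cover holes, which are rare but infinitely strong, so that the partition function can vanish. For hard obstacles the existence of a growth rate has been studied [12,13], but we know of no determination of the gap. Also, survival is a nonlinear event, and its relation to the partition function has to be proved.

## 2. Subcriticality: averaged random-site model (A)

Sites are pairs $(t,x)$ with $t\ge0$ and $t+x$ even. Each site below the top row is independently a hole with probability $c\le1/2$. A hole absorbs every grain it receives. Any other site topples when its height is at least 2, passing one grain to each of $(t+1,x\pm1)$. An avalanche starts when a top site topples, and it *reaches* row $t$ if some site of that row topples. No site topples twice in one avalanche.

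We use two observables for a fixed sample.

- Add grains at random to the $L$ top sites $x=0,2,\dots,2(L-1)$, starting from any stable configuration. Then $F_{t,L}$ is the long-time fraction of avalanches that reach row $t$.
- Give the sites independent uniform heights in $\{0,1\}$. Then $Q_t$ is the probability that an avalanche started at the origin reaches row $t$.

Adding a grain permutes the stable configurations of rows $0,\dots,t$, since the old heights can be recovered row by row. Hence the time average exists and the uniform measure is stationary [2,6]. We write $\mathbb E$ for the full average and put $\bar Q_t=\mathbb EQ_t$. This is also the survival probability when the holes are redrawn for each avalanche.

Let $Z_t(x,y)$ be $2^{-t}$ times the number of hole-free downward paths from $(0,x)$ to $(t,y)$. Put $Z_t(x)=\sum_yZ_t(x,y)$ and $Z_t=Z_t(0)$, and let $Z_{t,L}$ be the mean of $Z_t(x)$ over the driven sites. The same quantities divided by $(1-c)^t$ are denoted by $W$.

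Heights are bounded, so a site that is not a hole topples at half the sum of the rates of its two parents [6]. The mean number of topplings in row $t$ per avalanche is therefore $Z_{t,L}$. An avalanche that reaches row $t$ topples between $1$ and $t+1$ sites there. Thus, for every initial configuration,

$$\frac{Z_{t,L}}{t+1}\le F_{t,L}\le Z_{t,L},\qquad\text{and likewise}\qquad \frac{Z_t}{t+1}\le Q_t\le Z_t. \tag{1}$$

For uniform heights we use the voter representation of the pure model [14]. A non-hole with $k$ toppling parents topples with probability $k/2$, independently of the rest of its row. Equivalently, each site draws an arrow to a uniformly chosen parent. It topples if its chain of arrows leads to the origin without meeting a hole.

Let $N_t$ be the number of toppled sites in row $t$. For $c=0$ it is a lazy random walk with step variance $1/2$, absorbed at zero. Removing holes only enlarges the avalanche, so the survival probability $Q^0_t$ of the pure model satisfies

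$$Q_t\le Q_t^0\le C(t+1)^{-1/2}. \tag{2}$$

**Proposition 1.** *Uniformly in $t\ge0$ and $c\le 1/2$, up to constant factors,*

$$\bar Q_t\asymp(1-c)^t\max\{(t+1)^{-1/2},\,c^{1/2}\}. \tag{3}$$

The prefactor proposed in [6] thus saturates at $t\approx1/c$.

*Proof.* Fix a site, and let $\alpha_j$ be the expected number of sites in its row whose chains first meet its chain $j$ rows higher. Two chains from row $s$ that meet after $j$ steps occupy $s+j$ sites below the top row. By translation invariance,

$$\mathbb EN_s^2=(1-c)^s\sum_{j=0}^s\alpha_j(1-c)^j .$$

Setting $c=0$ identifies $\alpha_0=1$ and $\alpha_j=Q^0_{j-1}/2$. Hence

$$\mathbb EN_s^2\le C(1-c)^s\min\{(s+1)^{1/2},c^{-1/2}\}. \tag{4}$$

Since $\mathbb EN_t=(1-c)^t$, the Cauchy–Schwarz inequality gives the lower bound. A union bound over the toppled sites of row $t-m$ gives $\bar Q_t\le(1-c)^{t-m}Q_m^0$. Take $m=\min(t,\lfloor1/c\rfloor)$. ∎

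The second scale is already visible in the second moment of $W_t$. Put $\zeta_z=\mathbf 1\{z\text{ is not a hole}\}/(1-c)-1$. These variables are independent and centered, with variance $\sigma^2=c/(1-c)$. The weight of a path in $W_t$ is $2^{-t}\prod(1+\zeta_z)$.

Let $V_t(y)$ be $W_t(0,y)$ with the factor of the last site omitted, and put $R_t=\sum_y\mathbb EV_t(y)^2$. Expanding the product gives $R=u+\sigma^2u*u+\cdots$, where $u_t=\binom{2t}{t}4^{-t}$ for $t\ge1$. Therefore

$$\sum_{t\ge1}R_tz^t=\frac{(1-c)(1-\sqrt{1-z})}{\sqrt{1-z}-c}=(1-c)^2\,\frac{\sqrt{1-z}+c}{\rho-z}-(1-c),\qquad\rho=1-c^2 .$$

Write $\sqrt{1-z}=1-\sum_{j\ge1}\beta_jz^j$, so that $\beta_j>0$ and $\sum_{j>t}\beta_j=u_t$. Using $\sqrt{1-\rho}=c$, we obtain

$$R_t=(1-c)^2\rho^{-t-1}\Big(2c+\sum_{j>t}\beta_j\rho^j\Big)\le2c\rho^{-t}+u_t . \tag{5}$$

The martingale $W_t$ has increments $\sum_yV_t(y)\zeta_{(t,y)}$, of variance $\sigma^2R_t$. It follows that $\mathbb EW_t^2\sim\frac2{1+c}(1-c^2)^{-t}$ as $t\to\infty$. For $t\le A/c^2$, Eq. (5) gives $R_t\le C_At^{-1/2}$.

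## 3. Loss of self-averaging: the scale $c^{-2}$

Let $\mathcal Z(s,x;t,y)$ solve the stochastic heat equation

$$\partial_t\mathcal Z=\tfrac12\partial_y^2\mathcal Z+\xi\mathcal Z,\qquad\mathcal Z(s,x;s,\cdot)=\delta_x,$$

where $\xi$ is space-time white noise. Its logarithm solves the Kardar–Parisi–Zhang equation. For a probability measure $\mu$ and an interval $B$ put

$$\mathcal Z_T(\mu\to B)=\int\mu(dx)\int_B\mathcal Z(0,x;T,y)\,dy .$$

**Theorem 1.** *For every $A>0$,*

$$\lim_{c\to0}\ \sup_{t\le A/c^2}\mathbb E\,\big|Q_t/\bar Q_t-W_t\big|=0. \tag{6}$$

*If $c\to0$ and $c^2t\to0$, then $Q_t/\bar Q_t\to1$ in probability. If $c\to0$ and $4c^2t\to\tau\in(0,\infty)$, then $Q_t/\bar Q_t$ converges in law to the nondegenerate variable $\mathcal Z_\tau(\delta_0\to\mathbb R)$.*

We first identify the limit of $W$. Choose an even integer $w=w(c)$ with $2cw\to1$. Measure rows in units of $w^2$ and columns in units of $w$. For a probability measure $\mu$ on the top row, let $W_n(\mu\to B)$ be the sum of $\mu(x)W_n(x,y)$ over all $x$ and all $y$ with $y/w\in B$.

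**Lemma 1.** *Suppose $n/w^2\to T>0$, and the rescaled measures $\mu_c$ are supported in $[0,1]$ and converge weakly to $\mu$. Then $W_n(\mu_c\to B)$ converges in law to $\mathcal Z_T(\mu\to B)$.*

*Proof.* We follow [9], checking that only a central limit theorem is needed from the disorder. Put $\eta_z=2\zeta_z/w$ and expand

$$W_n(\mu_c\to B)=\sum_{k\ge0}\ \sum_{z_1,\dots,z_k}(w/2)^k\psi_k(z_1,\dots,z_k)\,\eta_{z_1}\cdots\eta_{z_k}.$$

The rows of the $z_i$ increase. The coefficient $\psi_k$ is the probability that a simple random walk started from $\mu_c$ visits these sites and ends in $B$.

Assign to each site a rescaled cell of area $2w^{-3}$. The step functions $(w/2)^k\psi_k$ have squared $L^2$ norm at most $C^k/\Gamma(k/2+1)$, and they converge in $L^2$ to the kernels of the Wiener chaos expansion of $\mathcal Z_T(\mu\to B)$. For a convergent sequence of starting points this is the random walk estimate of [9]; the endpoint condition adds only a bounded factor that converges almost everywhere. Since it holds for every such sequence, the convergence is uniform in the starting point and the limit is continuous in it. It therefore extends to $\mu_c$.

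The variance of $\eta_z$ is asymptotic to the cell area. The sum of the $\eta_z$ over a fixed rescaled rectangle is a centered, rescaled binomial variable, in which the expected number of holes has order $w^2$. It thus converges to a Gaussian variable whose variance is the area.

Truncate the series in $k$. Approximate each limiting kernel in $L^2$ by a finite combination of indicators of products of time-ordered rectangles. By orthogonality, the mean square error is controlled by the $L^2$ error of the kernels. The approximating expression is a polynomial in finitely many rectangle sums, and it converges in law to the corresponding sum of Wiener integrals. ∎

*Proof of Theorem 1.* Fix $K\ge1$, and put $m=\lceil K/c\rceil$ and $s=\max(t-m,0)$. Let $\mathcal F_s$ be generated by the holes in rows up to $s$.

*The last $m$ rows average out.* Turning $z=(r,y)$ into a hole matters only if a hole-free chain from row $t$ to the origin passes through $z$. The parts of this event above and below $z$ involve different arrows. So the change in $Q_t$ is at most $(1-c)^{r-1}V_r(y)Q^0_{t-r}$. The Efron–Stein inequality, applied conditionally on $\mathcal F_s$, together with (2) and (5), gives

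$$\mathbb E\big(Q_t-\mathbb E[Q_t|\mathcal F_s]\big)^2\le C_A\,c(1-c)^{2s}\sum_{r=1}^t\frac{r^{-1/2}}{t-r+1}\le C_A\,c(1-c)^{2s}\,\frac{\ln(t+1)}{\sqrt t}.$$

By (3), the ratio of this bound to $\bar Q_t^2$ is at most

$$C_{A,K}\min(ct,1)\,t^{-1/2}\ln(t+1)\le C_{A,K}\,c^{1/2}\ln(1/c).$$

*Survival is nearly additive.* If $s=0$, then $\mathbb E[Q_t|\mathcal F_s]/\bar Q_t=W_s=1$. Suppose $s>0$. Let $E_y$ be the event that a chain from row $t$ arrives at $(s,y)$ without meeting a hole below row $s$. It has probability $\bar Q_m$ and is independent of rows up to $s$.

Chains arriving at different sites are disjoint. The van den Berg–Kesten–Reimer inequality [15] bounds the probability of disjoint occurrence of two events, under a product measure, by the product of their probabilities. Thus $\mathbb P(E_y\cap E_{y'})\le\bar Q_m^2$ for $y\ne y'$.

The avalanche reaches row $t$ exactly when $E_y$ occurs for some toppled site $(s,y)$. By the Bonferroni inequalities, $Z_s\bar Q_m-\mathbb E[Q_t|\mathcal F_s]$ is nonnegative and has mean at most $\bar Q_m^2\,\mathbb EN_s^2$. Using (3) and (4),

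$$\mathbb E\left|\frac{\mathbb E[Q_t|\mathcal F_s]}{(1-c)^s\bar Q_m}-W_s\right|\le C\bar Q_mc^{-1/2}\le Ce^{-K}.$$

Taking means shows that $\bar Q_t/((1-c)^s\bar Q_m)$ lies in $[1-Ce^{-K},1]$. We may therefore replace the denominator by $\bar Q_t$, at the cost of doubling the bound.

Finally, $\mathbb E(W_t-W_s)^2\le C_Ac\sqrt m\to0$. Letting $c\to0$ and then $K\to\infty$ proves (6). The remaining statements follow from $\mathbb E(W_t-1)^2\le C_Ac\sqrt t$ and Lemma 1. ∎

## 4. Quenched correlation length: beyond the scale $c^{-2}$

We now let $t\to\infty$ at fixed small $c$. The notation $f_t\doteq g(c)$ means that, for each $\varepsilon>0$ and all sufficiently small $c$, every limit point of $f_t$ lies within $\varepsilon c^2$ of $g(c)$.

**Theorem 2.** *(i) For $0<p<1$,*

$$-\frac1{pt}\ln\mathbb EQ_t^p\doteq-\ln(1-c)+\frac{1-p^2}{6}\,c^2 .$$

*(ii) Almost surely, if an infinite hole-free path starts at the origin, then*

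$$-\frac1t\ln Q_t\doteq-\ln(1-c)+\frac{c^2}{6}.$$

*The same holds for $F_{t,1}$, for every initial configuration.*

Thus the inverse correlation length of a sample is $c+\frac23c^2+o(c^2)$, whereas the annealed value is $c+\frac12c^2+O(c^3)$.

We use the following properties of $\mathcal Z$ [16]. It is continuous, strictly positive and translation invariant in law. It obeys the Chapman–Kolmogorov equation and is independent on disjoint time intervals. If $g_T$ is the heat kernel, the law of the field $(x,y)\mapsto\mathcal Z(0,x;T,y+v)/g_T(y+v-x)$ does not depend on $v$ (shear invariance). We also use two results for $T\to\infty$:

$$\frac1T\ln\mathcal Z(0,0;T,0)\to-\frac1{24}\quad\text{in probability [17]}, \tag{7}$$

$$\frac1T\ln\mathbb E\,\mathcal Z(0,0;T,0)^p\to\Lambda(p):=\frac{p^3-p}{24}\quad\text{for }p>0\text{ [18]}. \tag{8}$$

Put $B_j=[j,j+1)$. Let $\nu_j$ be the uniform probability measure on $B_j$, or on its lattice sites.

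**Lemma 2.** *Fix $p\in(0,1)$ and $\varepsilon,\delta\in(0,1/4)$. For every large integer $T$, and then every small $c$, the following hold with $n=Tw^2$, uniformly over probability measures $\mu$ on the sites of $B_0$:*

*(a) $\mathbb P\big(W_n(\mu\to B_j)\ge e^{-(1/24+\varepsilon)T}\big)\ge1-\delta$ for $|j|\le\varepsilon T$;*

*(b) $\mathbb P\big(W_n(\mu\to B_0)\ge e^{(\Lambda'(p)-\varepsilon)T}\big)\ge e^{-(p^3/12+\varepsilon)T}$;*

*(c) $\sum_j\mathbb E\,W_n(\nu_0\to B_j)^p\le e^{(\Lambda(p)+\varepsilon)T}$.*

*Proof.* Probability measures on $[0,1]$ form a compact set. By Lemma 1 it therefore suffices to prove (a) and (b) for $\mathcal Z_T$, uniformly in $\mu$ and with slightly better constants.

(a) The variable $\mathcal Z(0,x;T,y)$ has the law of $e^{-(y-x)^2/2T}\mathcal Z(0,0;T,0)$. By (7), it exceeds $2e^{-(1/24+3\varepsilon/4)T}$ with probability tending to one, uniformly in $x\in[0,1]$, $y\in B_j$ and $|j|\le\varepsilon T$. By Markov's inequality, with probability tending to one this happens on a set of pairs $(x,y)$ of $\mu\times\nu_j$ measure at least $1/2$. Integrating gives (a).

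(b) Put $Y_T=\mathcal Z_T(\nu_0\to B_0)$. Concavity gives $\mathbb EY_T^p\ge C^{-1}\mathbb E\mathcal Z(0,0;T,0)^p$. Conversely,

$$\mathcal Z(-1,0;T+1,0)\ge\Big(\min_{x\in[0,1]}\mathcal Z(-1,0;0,x)\Big)\,Y_T\,\Big(\min_{y\in[0,1]}\mathcal Z(T,y;T+1,0)\Big).$$

The three factors are independent. The outer two are positive, with laws independent of $T$. Hence (8) holds for $Y_T$ as well, for all $p\in(0,1)$.

Tilt the probability measure by $Y_T^p$. Since $\Lambda$ is differentiable, Markov's inequality shows that $T^{-1}\ln Y_T\to\Lambda'(p)$ in probability under the tilted measure. Undoing the tilt, and using $p\Lambda'(p)-\Lambda(p)=p^3/12$, gives (b) for $Y_T$ with an arbitrarily small $\varepsilon$. For general $\mu$, the variable $\mathcal Z_T(\mu\to B_0)$ is at least $\min_{x,y\in[0,1]}\mathcal Z(0,x;1,y)$ times an independent copy of $Y_{T-1}$. This proves (b).

(c) By shear invariance, $\mathcal Z_T(\nu_0\to B_j)$ is stochastically dominated by $2Y_T$. The $p$th moments converge in Lemma 1, because the first moments are at most one. So the terms with $|j|\le T^2$ contribute at most $2(2T^2+1)\mathbb EY_T^p$ as $c\to0$. By the Jensen and Hoeffding inequalities, each remaining term is at most $e^{-p(|j|-1)^2/2T}$. Their sum is negligible. ∎

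*Proof of Theorem 2.* By (1) it suffices to estimate $W_t$. Recall that $w^{-2}\sim4c^2$. The fractional moment and percolation methods below go back to [7,10]. Propagating the endpoint measure along open paths is also used in [19].

*Upper bounds.* Divide the rows into periods, each consisting of $w^2$ buffer rows followed by a block of $n$ rows. By Jensen's inequality, setting $\zeta=0$ in the buffers and in the final incomplete period can only increase $\mathbb EW_t^p$.

The probability of crossing a buffer from a site of $B_i$ to a site $y$ of $B_j$ is at most $G(j-i)\nu_j(y)$, where $G(j)=Ce^{-j^2/C}$. Decompose the paths according to the intervals in which they enter and leave each block. Apply $(\sum a_i)^p\le\sum a_i^p$, independence of the blocks, and Lemma 2(c). This gives

$$\mathbb EW_t^p\le\Big(e^{(\Lambda(p)+\varepsilon)T}\sum_jG(j)^p\Big)^{\lfloor t/((T+1)w^2)\rfloor}.$$

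The sum does not depend on $T$ or $c$. Taking $T$ large,

$$\limsup_{t\to\infty}\frac1t\ln\mathbb EW_t^p\le\frac{\Lambda(p)+2\varepsilon}{w^2}. \tag{9}$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely $\limsup t^{-1}\ln W_t\le(\Lambda(p)+2\varepsilon)/(pw^2)$. Since $\Lambda(p)/p\to-1/24$ as $p\to0$, we have the required upper bounds on $W_t$ in both (i) and (ii).

*Lower bound in (i).* Keep only paths that lie in $B_0$ at rows $n,2n,\dots,kn$. Their total weight is a product of $k$ factors $W_n(\mu\to B_0)$. In each factor, $\mu$ is the normalized endpoint distribution produced by the preceding blocks, and so is independent of the current block.

Apply Lemma 2(b) successively with $k=\lceil t/n\rceil$. Since $Z_t$ is nonincreasing, $W_t\ge(1-c)^nW_{kn}$. Therefore

$$\mathbb P\Big(W_t\ge C^{-1}e^{(\Lambda'(p)-\varepsilon)t/w^2}\Big)\ge C^{-1}e^{-(p^3/12+\varepsilon)t/w^2}, \tag{10}$$

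where $C$ does not depend on $t$. As $p\Lambda'(p)-p^3/12=\Lambda(p)$, this matches (9) and proves (i).

*Lower bound in (ii).* Put $v=\lfloor\varepsilon T\rfloor$ and $\kappa=\frac12e^{-(1/24+\varepsilon)T}$. Introduce nodes $(k,j)$ with $k\ge0$ and $k+j$ even. Node $(k,j)$ stands for the interval $B_{jv}$ in row $kn$.

Call a path through a block *confined* if it stays within $Tw$ columns of its starting point. The other paths have expected total weight at most $2e^{-T/2}$. For large $T$, their weight exceeds $\kappa$ with probability at most $\delta$.

Given a probability measure on a node, call the node *good* if the confined paths starting from that measure carry weight at least $\kappa$ to each of the nodes $(k+1,j\pm1)$. By Lemma 2(a), a node is bad with probability at most $3\delta$, whatever its measure.

Assign measures level by level. Node $(0,0)$ is *reached* and carries $\delta_0$. A later node is reached if one of its two parents is reached and good. It then carries the normalized endpoint distribution of the confined paths from that parent (the left one if both qualify). All other nodes carry uniform measures. By induction, $W_{kn}\ge\kappa^k$ whenever some node of level $k$ is reached.

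The measures at level $k$ depend only on $\mathcal F_{kn}$. Given $\mathcal F_{kn}$, nodes of that level whose indices differ by more than $(2T+1)/v$ use disjoint sets of holes. For large $T$ this range is at most $M=\lceil3/\varepsilon\rceil$. Conditioning level by level, every finite set $\Gamma$ of nodes satisfies

$$\mathbb P(\text{all nodes of }\Gamma\text{ are bad})\le(3\delta)^{|\Gamma|/M}.$$

The contour argument for oriented percolation [20] requires only such a bound. If $\delta$ is small in terms of $\varepsilon$, it gives an infinite oriented path of good nodes from $(0,0)$ with probability at least $1/2$. All nodes on that path are reached. For large $T$, it follows that the event

$$H=\Big\{\liminf_{t\to\infty}\frac1t\ln W_t\ge-\frac{1/24+2\varepsilon}{w^2}\Big\}$$

has probability at least $1/2$.

If $Z_s>0$, some site of row $s$ is joined to the origin by a hole-free path. The translate of $H$ to that site implies $H$, and it depends only on lower rows. Hence $\mathbb P(H|\mathcal F_s)\ge1/2$ on $\{Z_s>0\}$. By Lévy's zero–one law, $H$ holds almost surely on the event that $Z_s>0$ for all $s$. ∎

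## 5. Nonconservative transfer: random-bond model (B)

In model B of [3], a site holds two nonnegative masses $h_1,h_2$. Each bond is independently negative with probability $c$ and positive otherwise. A site empties when $|h_1-h_2|\ge d_c$. Along a positive bond it adds $(\lambda h_1+h_2)/2$ to the first mass of the child. Along a negative bond it adds $(\lambda h_2+h_1)/2$ to the second. Here $0<\lambda\le1$.

Take a periodic lattice of width $L>t$, and add unit masses to $h_1$ at uniformly random top sites.

**Proposition 2.** *For every sample and stable initial state, the mass released in row $t$ per addition converges almost surely to*

$$J_t=\frac1L\sum_\gamma2^{-t}\lambda^{n(\gamma)}.$$

*The sum is over downward paths from the top row to row $t$. The exponent $n(\gamma)$ counts bonds with the same sign as their predecessor, the predecessor of the first being taken positive. For $0<c<1$, as $t\to\infty$,*

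$$\mathbb EJ_t\asymp r^t,\qquad r=\tfrac12\Big(\lambda+\sqrt{\lambda^2+4c(1-c)(1-\lambda^2)}\Big).$$

*Proof.* The difficulty is that a site can store unbounded mass while $h_1\approx h_2$. We show, by induction on the row, that after $M$ additions each site stores $o(M^\varepsilon)$, for every $\varepsilon>0$.

If only one component of a site is fed, its storage is bounded. Otherwise its two components are fed by different parents. By induction, the difference of their cumulative inflows is a linear form in the numbers of additions at the top sites, up to $o(M^\varepsilon)$. The leftmost and rightmost top sites above it each feed only one parent, so the form has coefficients of both signs. It is therefore a nondegenerate random walk in $M$.

While the site does not topple, this walk stays in a window of width $M^\varepsilon$. The probability of doing so for $M^{3\varepsilon}$ consecutive steps is at most $Ce^{-M^\varepsilon/C}$. By a union bound and Borel–Cantelli, for large $M$ no such stretch occurs before time $M$. The storage is thus $O(M^{3\varepsilon})$, which completes the induction.

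Inflow and outflow rates consequently agree for each component, and iterating the transfer rule gives $J_t$. Averaging over the bonds gives the transfer matrix

$$\begin{pmatrix}\lambda(1-c)&1-c\\ c&\lambda c\end{pmatrix},$$

whose largest eigenvalue is $r$. ∎

Every toppling releases at least $d_c$, so the fraction of additions whose avalanche reaches row $t$ is at most $J_t/d_c$. This proves subcriticality for all $\lambda<1$. The correlation length was reported in [3] to be independent of $\lambda<1$. For the mean current this is not so: its decay length diverges as $[(1-\lambda)(1-2c(1-c))]^{-1}$ when $\lambda\to1$.

## 6. Nonequilibrium phase transition

We return to model A. Driving many top sites averages over part of the disorder within one sample. The next result shows how wide the driven region must be to restore the annealed rate. The mechanism is that of the random energy model [21], which was applied to spatial averages over static obstacles in [22].

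**Theorem 3.** *Fix $a\ge0$ and put $p_a=\min\{1,(3a)^{1/3}\}$. Let $L=L(t)\to\infty$ with $t^{-1}\ln L\to ac^2$. Almost surely, for every initial configuration,*

$$-\frac1t\ln F_{t,L}\doteq-\ln(1-c)+\frac{c^2}{6}(1-p_a)^2(1+2p_a). \tag{11}$$

*Proof.* We estimate $W_{t,L}$ and use (1). Since $\mathbb EW_{t,L}^p\le L^{1-p}\mathbb EW_t^p$, Eq. (9) and Borel–Cantelli give

$$\limsup_{t\to\infty}\frac1t\ln W_{t,L}\le\frac{(1-p)ac^2}{p}+\frac{\Lambda(p)+2\varepsilon}{pw^2}.$$

For $0<a<1/3$ take $p=p_a$, and for $a=0$ take $p$ small. For $a\ge1/3$ use $\mathbb EW_{t,L}=1$ instead. In each case we obtain the upper bound on $F_{t,L}$ in (11).

For the lower bound, first let $a>0$. Choose $p<p_a$, and then $\varepsilon$ and $c$ so small that $(p^3/12+\varepsilon)/w^2<ac^2$. Taking every $(t+1)$th top site gives $\lfloor L/(t+1)\rfloor$ disjoint cones of depth $t$. These provide independent trials of the event in (10), with an exponentially large expected number of successes. By Chebyshev's inequality and Borel–Cantelli, at least half that number succeed for all large $t$. Hence

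$$\liminf_{t\to\infty}\frac1t\ln W_{t,L}\ge\frac{\Lambda'(p)-p^3/12-2\varepsilon}{w^2}=-\frac{(1-p)^2(1+2p)/24+2\varepsilon}{w^2}.$$

Now take $p$ close to $p_a$.

If $a=0$, ergodicity under horizontal shifts shows that a translate of $H$ occurs at some top site $x\ge0$. That site is eventually driven, and $W_{t,L}\ge W_t(x)/L$ gives the bound. ∎

The coefficient of $c^2$ in (11) vanishes quadratically as $a\uparrow1/3$ and is zero thereafter. When the width grows only polynomially in the depth, a single sample has the fully quenched rate. Table 1 collects the results.

**Table 1.** Excess of the inverse correlation length of model A over $-\ln(1-c)$, in units of $c^2$, as $c\to0$.

| Measurement | Excess |
|---|---|
| Annealed holes, or mean over samples | $0$ |
| $(\mathbb EQ_t^p)^{1/p}$, $0<p<1$ | $(1-p^2)/6$ |
| One sample, $\ln L=o(t)$ | $1/6$ |
| One sample, $\ln L\sim ac^2t$, $a<1/3$ | $(1-p_a)^2(1+2p_a)/6$ |
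| One sample, $\ln L\sim ac^2t$, $a\ge1/3$ | $0$ |

## 7. Summary

Frozen holes introduce two depth scales into the directed sandpile. Criticality is lost at depth $1/c$, where a sample still behaves like the annealed model. Self-averaging is lost at depth $c^{-2}$, where the survival probability acquires Kardar–Parisi–Zhang statistics. At greater depths a typical sample transmits exponentially fewer avalanches than the average, unless it is exponentially wide. The equivalence of frozen and annealed holes stated in [3] is thus valid for sample averages but fails for individual samples.

Theorem 2 also gives a result for oriented site percolation on the square lattice. When an infinite open path exists, the number of open paths of length $t$ grows at the exponential rate $\ln[2(1-c)]-c^2/6+o(c^2)$, where $c$ is the density of closed sites.

The coefficients in Table 1 are asymptotic as $c\to0$. We have not determined the avalanche exponents of the conservative models B and C of [3].
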